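\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\point}[2]{\medskip\noindent$\bullet$ \emph{#1}: \textsl{#2}\par\smallskip\noindent\ignorespaces}

\begin{document}

\title{SHARP LIMITS ON CPT TESTS WITHOUT HERMITICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first compute the norm of the $S$-matrix near a narrow resonance in models
without hermiticity, for arbitrary final state interactions, and then use it to
bound the circular photon polarizations proposed as $CPT$ tests. If total
probabilities never exceed one, searches for invisible decays limit the
$CPT$-violating polarization in $\pi^0\to\gamma\gamma$ to $1.4\times10^{-4}$,
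against $0.24$ from the direct measurement. If the photon is also a spectator
of the rescattering, the mean absolute polarization in
$\eta\to\pi^+\pi^-\gamma$ is at most $2.4\times10^{-3}$, to all orders in the
strong interaction, and this bound is optimal. With no condition on
probabilities, published spin coherence data limit the polarization that an
imaginary electron dipole moment produces in parapositronium decay to
$5\times10^{-15}$.
\end{abstract}

\noindent PACS Nos.: 11.30.Er, 11.55.-m, 13.20.-v, 36.10.Dr

\section{Introduction}

A test of a symmetry is also a test of the principles from which the symmetry
follows. For the product $\Theta\equiv CPT$ of charge conjugation, parity and
time reversal, these principles are~\cite{CPT}
\begin{itemize}
\item locality,
\item Lorentz invariance,
\item a Hermitian Hamiltonian.
\end{itemize}
The last one can be given up simply by making a coupling constant complex. The
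price is that probability is no longer conserved.

In 1960, Bernstein and Michel~\cite{BM} related the discrete symmetries to the
photon polarizations in $\pi^0$ decay. In 2002, Okun~\cite{Okun} pointed out
that complex couplings give circularly polarized photons in the two-photon
decays of $\pi^0$, $\eta$ and parapositronium. In 2005, Geng and
Geng~\cite{GG} extended the idea to $\eta\to\pi^+\pi^-\gamma$. Leaving out
final state interactions (FSI), they showed that a relative phase between the
electric and magnetic amplitudes gives a $CPT$-violating circular polarization.
Neither paper bounds the size of these effects, and the $\eta$ modes are still
listed as possible tests in the review of Gan \emph{et al.}~\cite{Gan}. The
only measurement that we know to have addressed them is the KTeV analysis of
$\pi^0\to e^+e^-e^+e^-$~\cite{KTeV}, which allows a polarization of $0.24$.
The situation is summarized in Table~\ref{status}.

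\begin{table}[h]
\centering
\caption{Circular photon polarization as a test of hermiticity.}
\label{status}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Decay & Complex coupling & Proposal & Earlier limit\\
\hline\hline
$\pi^0\to\gamma\gamma$ & $\pi^0F\tilde F$, $\pi^0F^2$ & \cite{Okun} & $0.24$\\
$\eta\to\gamma\gamma$ & $\eta F\tilde F$, $\eta F^2$ & \cite{Okun} & --\\
$^1S_0(e^+e^-)\to\gamma\gamma$ & electron dipole moment & \cite{Okun} & --\\
$\eta\to\pi^+\pi^-\gamma$ & four-quark operator & \cite{GG} & --\\
\hline
\end{tabular}
\end{table}

How large can these polarizations be, and how can they be separated from FSI?
The usual tools are Watson's theorem~\cite{Watson}, the $CPT$ sum rules for
partial widths~\cite{Wolf} and the Bell--Steinberger relation~\cite{BS}. All of
them use unitarity, which is here the property under test, a difficulty raised
for kaons by Kenny and Sachs~\cite{KS}. Mannheim's extension of the $CPT$
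theorem~\cite{Mannheim} also assumes that probability is conserved. Closer to
our needs are the theory of passive reciprocal linear systems~\cite{Willems}
and the coupled-mode theory of optical resonators~\cite{optics}. From them we
take the idea of combining reciprocity with an inequality for the flux.

In this paper, we will first derive a replacement for Watson's theorem that
holds without unitarity, and then apply it to the tests in Table~\ref{status}.

\section{Limits on CPT Tests}

\subsection{Consequences of locality and Lorentz invariance}

A local, Lorentz invariant Lagrangian with the usual statistics obeys
$\Theta\mathcal L(x)\Theta^{-1}=\mathcal L^\dagger(-x)$, whether or not it is
Hermitian~\cite{CPT,GG}. Hence $\Theta H\Theta^{-1}=H^\dagger$. Let $H_0$ be
the Hermitian Hamiltonian of the free particles. Since $\Theta$ is antiunitary,
it takes $e^{iH_0t}e^{-2iHt}e^{iH_0t}$ to its adjoint, and we obtain the
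reciprocity relation
\begin{equation}
\Theta S\Theta^{-1}=S^\dagger . \label{rec}
\end{equation}

Let $\Phi$ be a narrow, isolated, self-conjugate state of spin zero, with mass
$m_\Phi$ and width $\Gamma$. We choose its phase so that $\Theta\Phi=\Phi$. Let
$\HH$ be the space of detectable final states with the four-momentum and
angular momentum of $\Phi$. It may have infinite dimension, and $\Theta^2=1$ on
it. Scalar products are antilinear in the first argument.

The decay amplitudes, including FSI, form a vector $f\in\HH$, normalized so
that $|\ip{n}{f}|^2$ is the branching fraction into $n$. The missing fraction is
\begin{equation}
\ell=1-\|f\|^2 .
\end{equation}
By Eq.~(\ref{rec}), the amplitude for $n\to\Phi$ is
$\ip{\Theta n}{f}=\ip{\Theta f}{n}$. We work throughout in the Breit--Wigner
approximation, in which the $S$-matrix on $\HH$ at total energy $W$ is
\begin{equation}
S(W)=B-\frac{i\Gamma\,|f\rangle\langle\Theta f|}{W-m_\Phi+i\Gamma/2}\,,
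\qquad \Theta B\Theta=B^\dagger . \label{BW}
\end{equation}
The bounded operator $B$ describes the nonresonant scattering of the decay
products. It need not be unitary or close to the identity. We define
\begin{equation}
G=\sup_W\|S(W)\| ,
\end{equation}
so that $G^2$ is the supremum of the total outgoing probability over normalized
incoming states. A model \emph{creates probability} if $G>1$.

We next separate rescattering from absorption, using the polar decomposition of
a complex symmetric operator~\cite{GP}. Put $A=(BB^\dagger)^{1/2}$ and
$K=B\Theta$. Equation~(\ref{BW}) gives $K^2=A^2$ and $\|Kv\|=\|Av\|$. Thus $K$
commutes with $A$, and $J(Av)=Kv$ defines an antiunitary involution $J$ on the
closure of the range of $A$. We extend $J$ by any antiunitary involution of
$\ker A$. Then
\begin{equation}
B=AU,\qquad U=J\Theta\ \text{ is unitary},\qquad JA=AJ .
\end{equation}
Here $U$ describes ordinary rescattering, and $A$ describes loss or gain. We
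call a vector \emph{real} if $Jv=v$. Scalar products of real vectors are real,
and there is a unique decomposition
\begin{equation}
f=p+iq\,,\qquad p,\ q\ \text{ real}.
\end{equation}
In a unitary theory Watson's theorem reads $f=U\Theta f$, \emph{i.e.}, $q=0$.
So $q$ is the $CPT$-violating part of the decay amplitude after all FSI phases
have been removed.

\point{Result 1}{The norm of the $S$-matrix.}
For $c>0$, one has $G\le c$ if and only if $A\le c$ and
\begin{equation}
2\ip{p}{(c+A)^{-1}p}+2\ip{q}{(c-A)^{-1}q}\le1 . \label{crit}
\end{equation}
For an operator $Y\ge0$, the symbol $\ip{q}{Y^{-1}q}$ means the least value of
$\|y\|^2$ with $Y^{1/2}y=q$, and is infinite if there is no such $y$.

To prove this, write $i\Gamma/(W-m_\Phi+i\Gamma/2)=1+z$. As $W$ varies, $z$
covers the unit circle except for $z=-1$. The form
\begin{equation}
\beta(u,v)\equiv\ip{u}{S\Theta v}=\ip{u}{AJv}-(1+z)\ip{u}{f}\ip{v}{f}
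\end{equation}
is symmetric in $u$ and $v$, so that
$4\beta(u,v)=\beta(u+v,u+v)-\beta(u-v,u-v)$. With the parallelogram law, this
gives $\|S\|=\sup_{\|v\|=1}|\beta(v,v)|$. Taking the supremum over $z$, we find
\begin{equation}
G=\sup_{\|v\|=1}\Big\{\big|\ip{v}{f}^2-\ip{v}{AJv}\big|+|\ip{v}{f}|^2\Big\}.
\end{equation}
Under $v\to e^{i\varphi}v$ the expression in the first modulus is multiplied by
$e^{-2i\varphi}$, while the second term is unchanged. The first modulus may
therefore be replaced by a real part, and
\begin{equation}
G=\sup_{\|v\|=1}\Big\{2\big(\re\ip{v}{f}\big)^2-\re\ip{v}{AJv}\Big\}.
\end{equation}
Writing $v=v_1+iv_2$, we see that $G\le c$ if and only if, for all real $v_1$
and $v_2$,
\begin{equation}
2\big(\ip{v_1}{p}+\ip{v_2}{q}\big)^2\le
\ip{v_1}{(c+A)v_1}+\ip{v_2}{(c-A)v_2}. \label{quad}
\end{equation}
This forces $A\le c$. With $Y=(c+A)\oplus(c-A)$, Eq.~(\ref{quad}) says that
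$Y^{1/2}(v_1,v_2)\mapsto\ip{v_1}{p}+\ip{v_2}{q}$ is a well defined functional of
norm at most $1/\sqrt2$. By the Riesz theorem, this holds exactly when
$(p,q)=Y^{1/2}y$ for some $y$ with $\|y\|^2\le1/2$, which is Eq.~(\ref{crit}).

Two forms of the result will be used. First, put
\begin{equation}
c=\max(1,G),\qquad R=\frac{c-A}{c+A}\,,\qquad \mu=\ell+c-1 ,
\end{equation}
so that $0\le R\le1$. Multiplying Eq.~(\ref{crit}) by $c$ and subtracting
$\|p\|^2+\|q\|^2=1-\ell$, we get
\begin{equation}
\boxed{\;\ip{p}{Rp}+\ip{q}{R^{-1}q}\le\mu\;} \label{main}
\end{equation}
This replaces Watson's theorem, to which it reduces for $A=1$ and $\mu=0$. If
probability is not created, then $\mu=\ell$.

Second, let the nonresonant scattering be unitary, $A=1$. Then
Eq.~(\ref{crit}) becomes $(c-1)^2+2\ell(c-1)\ge4\|q\|^2$ for $c>1$, and so
\begin{equation}
G=1-\ell+\sqrt{\ell^2+4\|q\|^2}\,. \label{gain}
\end{equation}

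\point{Result 2}{Sharp bounds on $CPT$-violating asymmetries.}
Let $\Pi$ project on the observed channel, with branching fraction
$b=\|\Pi f\|^2$, and let $O=\Pi O\Pi$ be an observable with $\|O\|\le1$. We
split its mean value $P=\ip{f}{Of}/b$ into two parts,
\begin{equation}
P_{\rm FSI}=\frac{\ip{f}{(O+JOJ)f}}{2b}\,,\qquad
P_{CPT}=\frac{\ip{f}{(O-JOJ)f}}{2b}=\frac{2\re\ip{p}{iOq}}{b}\,. \label{split}
\end{equation}
The second part vanishes when Watson's theorem holds. For a helicity one has
$\Theta O\Theta=-O$, and so $O+JOJ=O-UOU^\dagger$. The first part is then the
usual rescattering effect, given by the same formula as in a Hermitian theory.

Put $r=\mu/b$ and $\tau=\|\Pi R\Pi\|\le1$. We claim that
\begin{align}
|P_{CPT}|&\le2\sqrt{\tau r}+2\tau r &&\text{for every $B$,}\label{b1}\\
|P_{CPT}|&\le r &&\text{if $[O,A]=0$,}\label{b2}\\
|P|&\le r &&\text{if $[O,B]=0$ and $\Theta O\Theta=-O$.}\label{b3}
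\end{align}

By Eq.~(\ref{main}) there is a real vector $y$ with
\begin{equation}
q=R^{1/2}y,\qquad \|R^{1/2}p\|^2+\|y\|^2\le\mu . \label{y}
\end{equation}
Hence $\|\Pi q\|\le\|\Pi R^{1/2}\|\,\|y\|\le\sqrt{\tau\mu}$ and
$\|\Pi p\|\le\sqrt b+\sqrt{\tau\mu}$. Inserting these in Eq.~(\ref{split})
gives Eq.~(\ref{b1}). If $O$ commutes with $A$, it commutes with $R^{1/2}$, and
\begin{equation}
b\,|P_{CPT}|\le2|\ip{R^{1/2}p}{Oy}|\le\|R^{1/2}p\|^2+\|y\|^2\le\mu , \label{amgm}
\end{equation}
which is Eq.~(\ref{b2}). Under the conditions of Eq.~(\ref{b3}), $O$ commutes
with $A$ and anticommutes with $K$. On $(\ker A)^\perp$ we then have $JOJ=-O$,
so the argument of Eq.~(\ref{amgm}) bounds the whole mean value there. The
component $f_0$ of $f$ in $\ker A$ contributes at most $\|f_0\|^2$. This is also
its contribution to the left side of Eq.~(\ref{main}), because $R=1$ on
$\ker A$. Adding the two parts proves Eq.~(\ref{b3}).

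To see that the bounds are sharp, take two helicity states with
$\Theta|\pm\rangle=|\mp\rangle$ and $O|\pm\rangle=\pm|\pm\rangle$. Let $U=1$ and
$\Pi f=\sqrt{b_+}\,|+\rangle+\sqrt{b_-}\,|-\rangle$ with $b_+>b_-$. In all other
channels take $A=1$ and real amplitudes. Then $P=P_{CPT}=(b_+-b_-)/b$ and
\begin{equation}
\|\Pi p\|=\frac{\sqrt{b_+}+\sqrt{b_-}}{\sqrt2}\,,\qquad
\|q\|=\frac{\sqrt{b_+}-\sqrt{b_-}}{\sqrt2}\,.
\end{equation}
Set $c=1$ and choose $A=\sqrt{b_-/b_+}$ on both helicity states. There
$R=\|q\|/\|\Pi p\|$, and
\begin{equation}
\ip{p}{Rp}+\ip{q}{R^{-1}q}=b_+-b_- . \label{ex}
\end{equation}
By Result~1, this model has $G\le1$ whenever $b_+-b_-\le\ell$. Thus
Eqs.~(\ref{b2}) and (\ref{b3}) are attained for $r\le1$. If instead $A=1$ on
$|+\rangle+|-\rangle$ and $A=0$ on $|+\rangle-|-\rangle$, the condition for
$G\le1$ is $\|q\|^2\le\ell$. This allows $P=2\sqrt{r(1-r)}$ for $r\le1/2$, so
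the leading term of Eq.~(\ref{b1}) cannot be lowered either.

\point{Result 3}{Loss of probability is equivalent to hidden channels.}
One has $G\le1$ if and only if $S(W)$ is the detectable block of a
\emph{unitary} matrix of the form~(\ref{BW}), with the same mass and width.

A block of a unitary matrix has norm at most one. For the converse we use the
Halmos dilation~\cite{Halmos}. With $y$ from Eq.~(\ref{y}), put
\begin{equation}
D=(1-A^2)^{1/2}=(1+A)R^{1/2},\qquad f'=R^{1/2}p-iy .
\end{equation}
Then $\|f'\|^2\le\ell$, and substitution gives
\begin{equation}
AJf+DJf'=f,\qquad DJf-AJf'=f'. \label{wat}
\end{equation}
On $\HH\oplus\HH\oplus\mathbb C$, let $\hat\Theta$ act as $\Theta$, $J$ and
complex conjugation, and define
\begin{equation}
\hat B=\begin{pmatrix}AU&D&0\\ DU&-A&0\\ 0&0&1\end{pmatrix},\qquad
\hat f=\begin{pmatrix}f\\ f'\\ \sqrt{\ell-\|f'\|^2}\end{pmatrix}.
\end{equation}
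Since $A^2+D^2=1$, the matrix $\hat B$ is unitary and $(\hat B\hat\Theta)^2=1$,
so that $\hat\Theta\hat B\hat\Theta=\hat B^\dagger$. Also $\|\hat f\|=1$, and
Eq.~(\ref{wat}) says that $\hat B\hat\Theta\hat f=\hat f$. The matrix~(\ref{BW})
built from $\hat B$ and $\hat f$ is therefore
$[1-(1+z)|\hat f\rangle\langle\hat f|]\hat B$. It is unitary, and its first
block is $S(W)$, as required.

\subsection{Models without hermiticity}

We now take $O$ to be the photon helicity, so that $P$ is the circular
polarization. When $G\le1$, we identify $\ell$ with the fraction of tagged
$\Phi$'s for which no decay products appear. This assumes that the tagging rate
does not depend on the later fate of $\Phi$. Searches for invisible decays then
give, at 90\% C.L.~\cite{NA62,BES,Ps},
\begin{equation}
\ell_{\pi^0}<4.4\times10^{-9},\qquad
\ell_\eta<2.6\times10^{-4}\,b_{\eta\to\gamma\gamma},\qquad
\ell_{^1S_0}<4.3\times10^{-7}.
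\end{equation}
The resulting limits are collected in Table~\ref{limits}, where we use
$\tau\le1$ and the branching fractions of Ref.~\cite{PDG}.

\begin{table}[h]
\centering
\caption{Upper limits on $|P_{CPT}|$ in models that do not create probability.
Entries marked $*$ lie below the expansion parameter of the Breit--Wigner
approximation and are claimed only within that approximation.}
\label{limits}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Decay & $b$ & Any absorption & Helicity-conserving\\
 & & Eq.~(\ref{b1}) & absorption, Eq.~(\ref{b2})\\
\hline\hline
$\pi^0\to\gamma\gamma$ & $0.988$ & $1.4\times10^{-4}$ & $4.5\times10^{-9}$ $*$\\
$\eta\to\gamma\gamma$ & $0.394$ & $3.3\times10^{-2}$ & $2.6\times10^{-4}$\\
$^1S_0(e^+e^-)\to\gamma\gamma$ & $1.00$ & $1.4\times10^{-3}$ & $4.3\times10^{-7}$ $*$\\
$\eta\to\pi^+\pi^-\gamma$ & $0.0428$ & $0.11$ & $2.4\times10^{-3}$\\
\hline
\end{tabular}
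\end{table}

The expansion parameter is $\Gamma/m_\Phi\simeq6\times10^{-8}$ for $\pi^0$ and
$2\times10^{-6}$ for $\eta$. For parapositronium it is the width divided by the
level spacing, about $10^{-6}$.

\point{Test 1}{Circular polarization in $\pi^0\to\gamma\gamma$ and
$\eta\to\gamma\gamma$.}
The two photons are in a pseudoscalar or a scalar state, with amplitudes $f_P$
and $f_S$, and the helicity operator exchanges these states. With
$\tan\zeta=|f_S/f_P|$ we thus have $|P|\le\sin2\zeta$. Allowing for $CPT$
violation, KTeV found $\zeta<6.9^\circ$ for the $\pi^0$~\cite{KTeV}, which gives
$|P|<0.24$. For models with $G\le1$, Table~\ref{limits} lowers the
$CPT$-violating part by more than three orders of magnitude, whatever the FSI.

The other part, $P_{\rm FSI}$, depends on $U$. Photon rescattering through the
electron box, mentioned in Refs.~\cite{Okun,GG}, can be evaluated as follows.
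Keeping only the two-photon states, parity gives
$U={\rm diag}(e^{2i\delta_P},e^{2i\delta_S})$. The operator
$(O-UOU^\dagger)/2$ is then off-diagonal, with entries of modulus
$|\sin(\delta_P-\delta_S)|=|U_{+-}|$, where $U_{+-}$ reverses both helicities.
Far above the electron threshold, the invariant amplitude for this reversal is
a constant of modulus $8\alpha^2$~\cite{LbL}. Projection on zero angular
momentum for identical particles divides it by $16\pi$. This contribution
therefore obeys
\begin{equation}
|P_{\rm FSI}^{\rm box}|\le\frac{\alpha^2}{2\pi}\sin2\zeta ,
\end{equation}
which is below $2.1\times10^{-6}$ for the $\pi^0$. Intermediate states other
than two photons are not included in this number.

In the models of Refs.~\cite{Okun,GG}, only the $\Phi\gamma\gamma$ vertex is
made complex. At leading order $A=1$, and $U=1$ on the two-photon states. Then
$\Pi$ commutes with $J$, so $\|\Pi p\|^2\le b$, and Eq.~(\ref{split}) gives
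$4\|q\|^2\ge bP^2$. From Eq.~(\ref{gain}),
\begin{equation}
G\ge1-\ell+\sqrt{\ell^2+bP^2}\,. \label{must}
\end{equation}
These models thus create probability whenever $P\ne0$, however large the
missing width. For $b=1$ and $\ell=0$ this is easy to see directly: at the
peak, one of the two helicity-reversing reactions
$\gamma\gamma\to\Phi\to\gamma\gamma$ has probability $(1+|P|)^2$.

\point{Test 2}{Circular polarization in $^1S_0(e^+e^-)\to\gamma\gamma$.}
Here the proposed source is a complex electric dipole moment~\cite{Okun,GG},
\begin{equation}
\mathcal L=-\frac i2\,d_e\,\bar\psi\sigma^{\mu\nu}\gamma_5\psi F_{\mu\nu}.
\label{edm}
\end{equation}
For this source we can give a much stronger limit, which does not assume
$G\le1$.

We first compute the polarization. Take the $e^+$ and $e^-$ at rest, and the
photon momenta $k_{1,2}=m_e(1,\pm\vec n)$. Let $\epsilon_{1,2}$ be the conjugated
transverse polarization vectors, and put $a_j=\gamma\cdot\epsilon_j$,
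$N=\gamma\cdot(0,\vec n)$ and $\kappa=m_ed_e/e$. Up to a common factor, the
emission vertices are
\begin{equation}
V_1=a_1+i\kappa(\gamma^0+N)a_1\gamma_5,\qquad
V_2=a_2+i\kappa(\gamma^0-N)a_2\gamma_5 .
\end{equation}
The spin singlet projector is proportional to $(1+\gamma^0)\gamma_5$, and the
electron propagator to $1-N$. Using $N^2=-1$ and the fact that $\gamma^0$ and
$N$ anticommute with each other and with the $a_j$, we find
\begin{equation}
\Tr\big[(1+\gamma^0)\gamma_5V_2(1-N)V_1\big]
=-\Tr[\gamma_5\gamma^0Na_2a_1]+16i\kappa\,\epsilon_1\cdot\epsilon_2+O(\kappa^2).
\end{equation}
Each vertex supplies half of the second term, and the crossed diagram gives the
same result. For the two equal-helicity states we may take
$\epsilon_1\cdot\epsilon_2=-1$, and the trace on the right is then $\pm4$. The
helicity amplitudes are thus proportional to $1\pm4i\kappa$, and to first order
\begin{equation}
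|P|=8\,|\im\kappa|=2.1\times10^{11}\,\frac{|\im d_e|}{e\,{\rm cm}}\,.
\label{Pps}
\end{equation}

We next bound $\im d_e$. The published limits on dipole moments are obtained
from a precession frequency and constrain only the real part. As Voloshin
remarked (see Ref.~\cite{Okun}), a complex moment gives a complex energy in an
external field. We observe that this would destroy the fringes seen in the same
experiments.

Consider two spin states with the energy shifts $\mp d\,\mathcal E$. Their
populations evolve as
$\rho_{\pm\pm}(t)=\rho_{\pm\pm}(0)\,e^{\mp2\mathcal Et\,\im d}$. The modulus of
the coherence $\rho_{+-}$ is unchanged by this evolution and can only be reduced
by dephasing. Losses common to both states cancel in the fringe contrast
$\mathcal C$, and so does any renormalization of the state. Since
$|\rho_{+-}(0)|^2\le\rho_{++}(0)\rho_{--}(0)$, we get
\begin{equation}
\mathcal C\le\frac{2|\rho_{+-}(t)|}{\rho_{++}(t)+\rho_{--}(t)}
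\le\frac1{\cosh(x_0-2\mathcal Et\,\im d)}\,,\qquad
e^{2x_0}=\frac{\rho_{++}(0)}{\rho_{--}(0)}\,.
\end{equation}
An ideal $\pi/2$ pulse gives $x_0=0$. To be conservative we allow
$|x_0|\le\arcosh(1/\mathcal C)$, which leads to
\begin{equation}
|\im d|\le\frac{\hbar\,\arcosh(1/\mathcal C)}{\mathcal E\,t}\,. \label{ramsey}
\end{equation}

The HfF$^+$ experiment~\cite{JILA} has $\mathcal E\simeq23$~GV/cm. The same
effective field applies to a complex $d_e$, because the level shift is linear in
$d_e$. The longest precession time is $t\simeq3$~s, and all retained data have
$\mathcal C\ge0.2$. Our allowance for $x_0$ then covers an initial population
ratio of nearly $100$. With Eq.~(\ref{edm}) as the only source,
Eqs.~(\ref{ramsey}) and (\ref{Pps}) give
\begin{equation}
|\im d_e|\lesssim2.2\times10^{-26}\,e\,{\rm cm},\qquad |P|<5\times10^{-15}.
\end{equation}

\point{Test 3}{Circular polarization in $\eta\to\pi^+\pi^-\gamma$.}
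With one magnetic amplitude $M$ and one electric amplitude $E$, the
polarization at photon energy $E_\gamma$ is
$S_2(E_\gamma)\propto2\im(E^*M)/(|E|^2+|M|^2)$~\cite{GNW,GG}. We now include all
partial waves and all strong rescattering. Let $db_\pm/dE_\gamma$ be the
spectra for the two photon helicities, integrated over the pion directions, and
define
\begin{equation}
S_2(E_\gamma)=\frac{db_+/dE_\gamma-db_-/dE_\gamma}{db/dE_\gamma}\,,\qquad
b=b_++b_- .
\end{equation}

Suppose that the interactions that break hermiticity are hadronic, as is the
four-quark operator of Ref.~\cite{GG}. At zeroth order in $e$ the photon is then
a spectator of the rescattering, so $B$ conserves its energy and its helicity
$\Lambda$. On the states with one photon and any hadrons, take
\begin{equation}
O={\rm sign}[S_2(E_\gamma)]\,\Lambda .
\end{equation}
This operator commutes with $B$ and satisfies $\Theta O\Theta=-O$.
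Equation~(\ref{b3}) gives
\begin{equation}
\int dE_\gamma\,\frac{db}{dE_\gamma}\,|S_2(E_\gamma)|\le\ell+\max(0,G-1).
\label{eta}
\end{equation}
No assumption on $C$, $P$, isospin or the size of the phase shifts is needed if
the spectra are summed over all hadronic states. If the rescattering conserves
$C$ and isospin, two pions in odd partial waves do not mix with any other
hadronic channel open below $m_\eta$. These are the only two-pion states reached
in a $C$-conserving decay, and Eq.~(\ref{eta}) then holds for
$\pi^+\pi^-\gamma$ alone. For $G\le1$ we obtain
\begin{equation}
\frac1b\int dE_\gamma\,\frac{db}{dE_\gamma}\,|S_2(E_\gamma)|<2.4\times10^{-3}.
\label{etanum}
\end{equation}
Since the modulus is inside the integral, a polarization that changes sign
across the spectrum does not escape this limit.

For $G\le1$, Eq.~(\ref{eta}) is also sufficient. Given two spectra that satisfy
it, use the example of Eq.~(\ref{ex}) at each photon energy. Multiply its $f$ by
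$e^{i\delta_1}$ and its $B$ by $e^{2i\delta_1}$, where $\delta_1$ is the $\pi\pi$
$P$-wave phase shift. This leaves $A$ and the norms of $p$ and $q$ unchanged.
The left side of Eq.~(\ref{main}) is then the integral in Eq.~(\ref{eta}), so
$G\le1$ by Result~1. By Result~3, the same spectra arise from a unitary,
$CPT$-invariant $S$-matrix with invisible channels.

The test therefore has an exact threshold, $\ell/b$. A mean $|S_2|$ up to this
value does not by itself show that $CPT$ is broken. A larger value shows that
probability is created, with $G\ge1-\ell+b\,\langle|S_2|\rangle$.
Electromagnetic rescattering, which we have neglected in this test, adds a term
$P_{\rm FSI}$ given by Eq.~(\ref{split}).

\section{Summary and Remarks}

Without hermiticity, locality and Lorentz invariance still imply reciprocity.
For a narrow resonance, this fixes the norm of the $S$-matrix and leads to the
inequality~(\ref{main}), which ties the $CPT$-violating amplitude to the
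probability that is lost or created. If none is created, existing searches for
invisible decays bound all the proposed circular polarizations, as shown in
Table~\ref{limits} and Eq.~(\ref{etanum}). The imaginary dipole moment proposed
for positronium is ruled out as a source of observable polarization even if
probability can be created.

Our statements of sharpness and Result~3 refer to $S$-matrices of the
form~(\ref{BW}); we have not constructed local Lagrangians for the extremal
examples. Further input can therefore tighten the limits. In particular, for
$G\le1$ one has $R\le1-A^2$. The factor $\tau$ in Eq.~(\ref{b1}) is then at most
the largest probability that an incoming state of the observed channel is lost
off resonance, and any limit on that probability improves Table~\ref{limits}.

Finally, we have no model-independent limit for the $\pi^0$ and $\eta$ decays
when $G>1$, but there is an indirect one. For the neutron,
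$\mathcal E=11$~kV/cm, $t=180$~s and $\mathcal C=0.76$~\cite{nEDM}, so
Eq.~(\ref{ramsey}) gives $|\im d_n|\lesssim2.6\times10^{-22}\,e$\,cm. At first
order $d_n$ is linear in each $CP$-odd coupling. A limit on a single real
coupling derived from $|\re d_n|<1.8\times10^{-26}\,e$\,cm, by methods such as
those of Ref.~\cite{loops}, thus gives a limit on its imaginary part that is
weaker by about $1.5\times10^4$. Such a limit has the same hadronic
uncertainties and also assumes that there are no cancellations.

\end{document}
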